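\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\diag}{\operatorname{diag}}

\title{Inverse problem for the Rayleigh system at one frequency:\\ the exact range of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

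\begin{document}
\maketitle

\begin{abstract}
We find the regularity needed to recover a stratified elastic half-space from the Weyl matrix, or the Jost function, of its Rayleigh system at one positive frequency. For bounded media with $\lambda$ piecewise in $H^s$, $\mu$ piecewise in $H^t$ and measurable density, the data determine all three parameters if and only if $t\ge1$ and $s+t\ge2$. In this range we prove a local Borg--Marchenko theorem. Outside it we construct different H\"older continuous media with identical data. If the density is known, or a second frequency is available, it suffices that $\mu$ be piecewise in $H^1$.
\end{abstract}

\section{Introduction}

This paper is concerned with the recovery of the Lam\'e parameters, $\lambda$ and $\mu$, and the density, $\rho$, of an isotropic half-space from time-harmonic Rayleigh waves. The parameters depend on depth only. The frequency is fixed, and the spectral parameter is the horizontal wavenumber, $\xi$.

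The problem was studied by Markushevich \cite{Mar} and by Beals, Henkin and Novikova \cite{BHN}, through a reduction to a matrix Sturm--Liouville equation. The work closest to ours is that of de Hoop and Iantchenko \cite{dHI}. They take $\rho=1$ and Lam\'e parameters of class $C^3$ that equal constants $\lambda_0,\mu_0$ below a depth $H$. They prove that the Jost functions at two frequencies determine $\lambda$ and $\mu$, given $H$, $\lambda_0$, $\mu_0$, $\mu(0)$ and $\mu'(0)$, and under two assumptions on the poles of the Weyl matrix. Their potential contains three derivatives of $\mu$, so that interfaces and rough layers are excluded.

One would like a single frequency to determine three arbitrary bounded parameters. We show that this is false, and we locate the point at which it fails. Our results are as follows.
\begin{itemize}
\item One positive frequency determines $\lambda$, $\mu$ and $\rho\in L^\infty$ if $\lambda$ is piecewise in $H^s$ and $\mu$ is piecewise in $H^t$, with $t\ge1$ and $s+t\ge2$. The interfaces and surface values are unknown, the medium need not become homogeneous, and nothing is assumed about poles. Agreement down to a given depth is equivalent to exponential closeness of the Weyl matrices (Theorem~\ref{thm:U}).
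\item If the density is known, as in \cite{dHI}, then one frequency suffices for $\lambda\in L^\infty$ and $\mu$ piecewise in $H^1$. This frequency may be zero. In the same class, two frequencies determine all three parameters (Theorem~\ref{thm:U}).
\item For all remaining $s,t\ge0$, there are two different media with the same Weyl matrix and Jost function at any prescribed positive frequency. They have smooth densities, no interfaces, and are homogeneous outside a buried layer. In particular, uniqueness fails for smooth $\lambda$ and absolutely continuous $\mu$, and also for $\lambda\in C^{\beta}$ and $\mu\in C^{1,\alpha}$ with $\alpha+\beta<1$ (Theorem~\ref{thm:N}).
\end{itemize}
The two densities in our examples differ. We do not know whether the condition $\mu\in H^1$ can be weakened when the density is known or two frequencies are used.

The local Borg--Marchenko theorem for the Schr\"odinger equation is due to Simon \cite{Sim}; see \cite{GS,CG,EGNT} for self-adjoint matrix problems. Our comparison of fundamental matrices by the Phragm\'en--Lindel\"of principle follows Bennewitz \cite{Ben}. For the Rayleigh system this comparison does not finish the proof. It leaves a transformation independent of $\xi$, governed by a nonlinear ordinary differential equation, and the range of regularity comes from uniqueness for that equation. To violate uniqueness we let oscillations accumulate at a point so that a solution vanishes there to infinite order. This device goes back to Pli\'s \cite{Pli}; see also \cite{CDS,CZ}.

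The related boundary value problem on a bounded domain has mostly been treated for much smoother parameters. For static uniqueness we refer to \cite{IY} in dimension two and to \cite{OAI,DD} in dimension three. Diao, Dong, Durdiev and Zhou \cite{DDDZ} recover $\lambda,\mu\in C^{16}$ and $\rho\in C^{15}$ in dimension three from one frequency. Beretta \textit{et al.} \cite{Ber} treat parameters that are piecewise constant on a known partition. A threshold at $W^{1,2}$ for the scalar Calder\'on problem is reported in \cite{Cal}. We use none of these results.

\section{Rayleigh system}

We let $x\ge0$ denote depth and $\omega\ge0$ frequency, and write
\[
r=\rho\omega^2,\qquad d_1=\frac1\mu,\qquad d_2=\frac1{\lambda+2\mu}.
\]
With the conventions of \cite{dHI}, the displacement $w=(w_1,w_2)$ and the traction $\chi=(\chi_1,\chi_2)$ satisfy
\begin{equation}\label{eq:R}
\begin{aligned}
w_1'&=\xi w_2+d_1\chi_1, &
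\chi_1'&=\xi\lambda d_2\chi_2+\bigl(4\xi^2\mu(\lambda+\mu)d_2-r\bigr)w_1,\\
w_2'&=d_2(\chi_2-\xi\lambda w_1),\qquad &
\chi_2'&=-\xi\chi_1-rw_2 .
\end{aligned}
\end{equation}
Solutions $Y=(w,\chi)$ are locally absolutely continuous, which includes the usual transmission conditions. The transfer matrix is defined by $Y(x)=T(x,y;\xi)Y(y)$. It is entire in $\xi$ and symplectic, and
\begin{equation}\label{eq:par}
T(x,y;-\xi)=\Theta\, T(x,y;\xi)\,\Theta,\qquad \Theta=\diag(1,-1,1,-1).
\end{equation}
By a \emph{medium} we mean a triple $(\lambda,\mu,\rho)$ subject to

\begin{assumption}\label{ass}
The functions $\lambda,\mu,\rho\in L^\infty(\R_+)$ are real, and $\mu$, $\lambda+\mu$ and $\rho$ are bounded below by a positive constant.
\end{assumption}

\begin{definition}
Let $s,t\ge0$. A medium belongs to $\cL^{s,t}$ if there is a locally finite set of \emph{interfaces} in $[0,\infty)$ such that $\lambda\in H^s(I)$ and $\mu\in H^t(I)$ for every bounded open interval $I\subset\R_+$ containing no interface.
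\end{definition}

The interfaces may depend on the medium. Objects belonging to a second medium carry a tilde, and equalities between parameters are understood almost everywhere.

\section{Transformation to dilatation and rotation}

On an interval where $\mu\in H^1$, we set
\[
B=\chi+2\xi\mu\sigma w,\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad D=\diag(d_1,d_2).
\]
The components $B_1=\mu(w_1'+\xi w_2)$ and $B_2=(\lambda+2\mu)(w_2'+\xi w_1)$ are multiples of the rotation and the dilatation. In terms of $Z=(w,B)$, system (\ref{eq:R}) reads
\begin{equation}\label{eq:Z}
w'=-\xi\sigma w+DB,\qquad B'=\xi\sigma B+(2\xi\mu'\sigma-r)w .
\end{equation}
We write $\Sigma=\diag(-\sigma,\sigma)$. This matrix is symmetric, with eigenvalues $\pm1$.

\begin{lemma}\label{lem:growth}
For a medium in $\cL^{0,1}$ and $x,y$ in a bounded interval,
\[
\|T(x,y;\xi)\|\le C\exp\bigl(|x-y|\,|\operatorname{Re}\xi|+C|\xi|^{1/2}\bigr),\qquad \xi\in\C .
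\]
\end{lemma}

\begin{proof}
Let $|\xi|\ge1$. Between interfaces, $(w,|\xi|^{-1/2}B)$ solves a system whose matrix is $\xi\Sigma$ plus a term of $L^1$ norm $\cO(|\xi|^{1/2})$. We apply Gronwall's inequality. The finitely many changes of variables contribute a power of $|\xi|$.
\end{proof}

Grouping the unknowns as $Z_j=(w_j,B_j)$, we can also write (\ref{eq:Z}) as
\[
\begin{aligned}Z_1'&=V_1Z_1+\xi JZ_2,\\ Z_2'&=V_2Z_2+\xi JZ_1,\end{aligned}\qquad
V_j=\begin{pmatrix}0&d_j\\-r&0\end{pmatrix},\qquad
J=\begin{pmatrix}-1&0\\2\mu'&1\end{pmatrix}=J^{-1}.
\]
Hence a substitution $\wt Z_j=g_j(x)Z_j$ maps the solutions for one medium to solutions for another, for all $\xi$, precisely when
\begin{equation}\label{eq:g}
g_j'=\wt V_jg_j-g_jV_j\quad(j=1,2),\qquad g_1J=\wt Jg_2 .
\end{equation}
With $g_j=\begin{pmatrix}a_j&b_j\\c_j&e_j\end{pmatrix}$, these equations are
\begin{gather}
a_j'=\tilde d_jc_j+rb_j,\quad b_j'=\tilde d_je_j-d_ja_j,\quad
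c_j'=re_j-\tilde ra_j,\quad e_j'=-d_jc_j-\tilde rb_j,\label{eq:g1}\\
b_1=-b_2=:b,\quad a_1-a_2=2\mu'b,\quad e_2-e_1=2\tilde\mu'b,\quad
c_1+c_2=2\mu'e_1-2\tilde\mu'a_2 .\label{eq:g2}
\end{gather}

\section{Weyl matrix and Jost function}

For real $\xi$, a \emph{Weyl solution} is a solution of (\ref{eq:R}) with $w\in H^1(\R_+)$. The next lemma is proved in Appendix~\ref{app:W}.

\begin{lemma}\label{lem:W}
For every medium and all large $\xi>0$, the Weyl solutions form a two-dimensional space. They satisfy $w(x)=\bM(x,\xi)\chi(x)$ with a real symmetric matrix $\bM(x,\xi)$, and
\[
(C\xi)^{-1}I\le-\bM(x,\xi)\le C\xi^{-1}I,\qquad |Y(x)|\le C\xi\,|Y(y)|\quad(x\ge y).
\]
\end{lemma}

The \emph{Weyl matrix} is the Neumann-to-Dirichlet map $\bM(\xi)=\bM(0,\xi)$. We let $\bchi(x,\xi)$ be the traction of the matrix Weyl solution with $\bchi(0,\xi)=I$. If two media agree on $(0,y)$, then the Wronskian $\tilde\chi\cdot w-\tilde w\cdot\chi$ is constant there, so that
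\begin{equation}\label{eq:strip}
\bM(\xi)-\wt\bM(\xi)=\wt{\bchi}(y,\xi)^{\rm T}\bigl(\bM(y,\xi)-\wt\bM(y,\xi)\bigr)\bchi(y,\xi).
\end{equation}

Now suppose that $\omega>0$ and that the medium is constant for $x\ge H$. With the constant values of the parameters, put $\kappa_P=(\xi^2-rd_2)^{1/2}$ and $\kappa_S=(\xi^2-rd_1)^{1/2}$. The \emph{Jost solutions} are given for $x\ge H$ by
\begin{equation}\label{eq:Jost}
Z_P=(\xi,\kappa_P,0,r)\,e^{-\kappa_Px},\qquad Z_S=(\kappa_S,\xi,r,0)\,e^{-\kappa_Sx}.
\end{equation}
We call $\bF(\xi)=[\chi_P(0)\ \ \chi_S(0)]$ the \emph{Jost function}. The Jost function of \cite{dHI} is $\bF$ multiplied by an invertible matrix that depends only on $\xi,\omega,\mu_0,\mu(0)$ and $\mu'(0)$; see Appendix~C there.

\section{Spectral data}

We use the following form of the Phragm\'en--Lindel\"of principle.
\begin{itemize}
\item[(PL)] An entire function $f$ of exponential type is constant if $f(\xi)=o(|\xi|)$ on the real axis and $\log^+|f(\xi)|=o(|\xi|)$ on the imaginary axis.
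\end{itemize}
Indeed, $(f(\xi)-f(0))/\xi$ is then bounded in $\C$ by \cite[Theorem~6.2.4]{Boas}, and it tends to zero along $\R$.

\subsection{From the Jost function to the Weyl matrix}

The splitting of the Jost solutions into entire parts, which underlies the next proof, appears in \cite{dHI2}.

\begin{lemma}\label{lem:JW}
Let $\omega>0$, and let two media in $\cL^{0,1}$ equal the same constants for large $x$. If $\bF=\wt\bF$ for large $\xi$, then $\bM=\wt\bM$ for large $\xi$.
\end{lemma}

\begin{proof}
Take $H$ large and write $T=T(0,H;\xi)$. Each of the last two rows of $T-\wt T$, expressed in the variable $Z(H)$, is an entire vector $(l_1,\dots,l_4)$. By (\ref{eq:Jost}),
\[
\xi l_1+\kappa_Pl_2+rl_4=0,\qquad \kappa_Sl_1+\xi l_2+rl_3=0 .
\]
Neither $\kappa_P$ nor $\kappa_S$ extends meromorphically to $\C$. Thus $l_1=l_2=0$, and then $l_3=l_4=0$. Since $\wt TT^{-1}$ is symplectic, it equals $\begin{pmatrix}I&N\\0&I\end{pmatrix}$ with $N$ entire, and $N=\wt\bM-\bM=\cO(1/\xi)$ for large $\xi$. By (\ref{eq:par}), Lemma~\ref{lem:growth} and (PL), $N=0$.
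\end{proof}

\subsection{Unique recovery and its limits}

The first step towards uniqueness is

\begin{proposition}\label{prop:g}
Let two media in $\cL^{0,1}$ satisfy $\bM-\wt\bM=\cO(e^{-c_0\xi})$ as $\xi\to+\infty$, for some $\omega\ge0$ and $c_0>0$. Then $\mu(0^+)=\tilde\mu(0^+)$, and on some interval $[0,h]$ equations (\ref{eq:g}) have a Lipschitz solution with $g_1(0)=g_2(0)=I$.
\end{proposition}

We prove this in Subsection~\ref{ssec:g}. In Subsections~\ref{ssec:loc} and \ref{ssec:strip} we deduce

\begin{theorem}\label{thm:U}
Consider two media in $\cL^{0,1}$ and a set $\Omega$ of frequencies, in one of the following cases:
\begin{enumerate}
\item[(i)] $\Omega=\{\omega\}$ with $\omega>0$, and both media are in $\cL^{s,t}$ with $t\ge1$ and $s+t\ge2$;
\item[(ii)] $\Omega=\{\omega\}$ with $\omega\ge0$, and $\rho=\tilde\rho$;
\item[(iii)] $\Omega=\{\omega_1,\omega_2\}$ with $0\le\omega_1<\omega_2$.
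\end{enumerate}
Let $0<\bar x\le\infty$. Then $(\lambda,\mu,\rho)=(\tilde\lambda,\tilde\mu,\tilde\rho)$ on $(0,\bar x)$ if and only if
\begin{equation}\label{eq:BM}
\bM(\xi)-\wt\bM(\xi)=\cO(e^{-2y\xi})\quad\text{as }\xi\to+\infty
\end{equation}
for every $y<\bar x$ and every frequency in $\Omega$.
\end{theorem}

By Lemma~\ref{lem:JW}, case (ii) contains the main theorem of \cite{dHI}. In the opposite direction we have the following result, proved in Section~\ref{sec:N}. Here $C^t$ denotes the H\"older space of non-integer order $t$.

\begin{theorem}\label{thm:N}
Let $\omega>0$ and $H>0$, and fix one of the following regularity classes:
\begin{enumerate}
\item[(1)] $\lambda\in C^\infty$ and $\mu\in C^t$, where $0<t<1$;
\item[(2)] $\lambda\in C^\infty$ and $\mu\in W^{1,p}_{\rm loc}$, where $1\le p<2$;
\item[(3)] $\lambda\in C^s$ and $\mu\in C^t$, where $0<s<1<t$ and $s+t<2$.
\end{enumerate}
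There are two media in this class, with positive parameters and $C^\infty$ densities, which equal $(1,1,1)$ outside a compact subset of $(0,H)$ and satisfy
\[
T(H,0;\xi)=\wt T(H,0;\xi)\quad\text{for all }\xi\in\C .
\]
In particular, $\bM=\wt\bM$ and $\bF=\wt\bF$. Each of $\lambda-\tilde\lambda$, $\mu-\tilde\mu$ and $\rho-\tilde\rho$ is a nonzero $C^\infty$ function.
\end{theorem}

Since $C^{t'}\subset H^t_{\rm loc}$ for $t<t'$, the two theorems give

\begin{corollary}
Let $\omega>0$ and $s,t\ge0$. The Weyl matrix at frequency $\omega$ determines every medium within $\cL^{s,t}$ if and only if $t\ge1$ and $s+t\ge2$. The same holds for the Jost function, among the media in $\cL^{s,t}$ that equal $(1,1,1)$ at large depth.
\end{corollary}

\section{Asymptotic estimates}

Let $\mu\in H^1(0,h)$ and $\xi\ge1$. We remove the term $2\xi\mu'\sigma$ from (\ref{eq:Z}) without differentiating $\mu'$. With $\pi_\pm=\frac12(I\pm\sigma)$, put $K=K_+\pi_++K_-\pi_-$, where
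\[
K_+(x)=-2\xi\int_x^he^{-2\xi(y-x)}\mu'(y)\dd y,\qquad
K_-(x)=-2\xi\int_0^xe^{-2\xi(x-y)}\mu'(y)\dd y .
\]
Then $K$ is symmetric, commutes with $\sigma$, and satisfies $K'=2\xi\sigma K+2\xi\mu'\sigma$. Young's inequality gives $\|K_\pm\|_2\le\|\mu'\|_2$ and $\|K_\pm\|_\infty\le\xi^{1/2}\|\mu'\|_2$. Approximating $\mu'$ in $L^2$ by bounded functions, we get
\begin{equation}\label{eq:K}
\|K\|_\infty=o(\xi^{1/2})\quad\text{as }\xi\to+\infty .
\end{equation}
By (\ref{eq:Z}), the vector $\wh Z=SZ$ solves
\begin{equation}\label{eq:Q}
\wh Z'=(\xi\Sigma+Q)\wh Z,\qquad
S=\begin{pmatrix}I&0\\-K&I\end{pmatrix},\qquad
Q=\begin{pmatrix}DK&D\\-KDK-r&-KD\end{pmatrix}.
\end{equation}
We have $\|Q\|_{L^1(0,h)}\le C(h+\|\mu'\|^2_{L^2(0,h)})$, with $C$ independent of $\xi$ and $h$. We take $h$ so small that this bound is at most $1/12$.

Let $\Psi(x)$ be the fundamental matrix of (\ref{eq:Q}) with $\Psi(0)=I$; it is real and symplectic. Let $\Pi_\pm=\frac12(I\pm\Sigma)$, and let $\cE\subset\R^4$ be the plane of initial values $\wh Z(0)$ of Weyl solutions. This plane is Lagrangian because $\bM$, $\sigma$ and $K$ are symmetric.

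\begin{lemma}\label{lem:dich}
For large $\xi$, $0\le x\le h/3$ and $v\in\cE$,
\[
\|\Psi(x)^{\pm1}\|\le2e^{\xi x},\qquad |\Psi(x)v|\le2e^{-\xi x}|v|,\qquad |\Pi_+v|\le\tfrac14|\Pi_-v| .
\]
\end{lemma}

\begin{proof}
The first bound is Gronwall's inequality. For $\wh Z=\Psi v$,
\[
\wh Z(x)=e^{-\xi x}\Pi_-v+e^{-\xi(h-x)}\Pi_+\wh Z(h)
+\int_0^xe^{-\xi(x-y)}\Pi_-Q\wh Z\dd y-\int_x^he^{-\xi(y-x)}\Pi_+Q\wh Z\dd y .
\]
The weight $\varpi(x)=e^{-\xi x}|v|+e^{-\xi(h-x)}|\wh Z(h)|$ satisfies $e^{-\xi|x-y|}\varpi(y)\le\varpi(x)$. Therefore
\[
|\wh Z|\le\tfrac{12}{11}\varpi,\qquad |\Pi_+v|\le e^{-\xi h}|\wh Z(h)|+\tfrac1{11}\varpi(0).
\]
By Lemma~\ref{lem:W}, $|\wh Z(h)|\le C\xi^3|v|$. The remaining bounds follow.
\end{proof}

\section{Recovery of the parameters and proof of Theorem~\ref{thm:U}}

\subsection{Proof of Proposition~\ref{prop:g}}\label{ssec:g}

We choose $h$ so that Lemma~\ref{lem:dich} applies to both media. The values $\wh Z(0)$ that the two media assign to the same $Y(0)$ are related by the matrix
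\[
S_0=\begin{pmatrix}I&0\\n_+\pi_++n_-\pi_-&I\end{pmatrix},\qquad
n_\pm=\pm2\xi\delta+K_\pm(0)-\wt K_\pm(0),\qquad \delta=\tilde\mu(0^+)-\mu(0^+).
\]
Comparing the Cauchy data $(\bM f,f)$ and $(\wt\bM f,f)$, we find
\begin{equation}\label{eq:dist}
\operatorname{dist}(S_0v,\wt\cE)\le C\xi^2e^{-c_0\xi}|v|,\qquad v\in\cE .
\end{equation}

We first bound $S_0$. Let $f_\pm$ be unit vectors with $\sigma f_\pm=\pm f_\pm$. By Lemma~\ref{lem:dich}, $\Pi_-$ maps $\cE$ onto the span of $(f_+,0)$ and $(0,f_-)$. Thus $\cE$ contains a vector $v=(f_++v_1f_-,\,v_2f_+)$ with $|v_1|,|v_2|\le\frac14$. Its image is
\[
S_0v=\bigl(f_++v_1f_-,\ (v_2+n_+)f_++v_1n_-f_-\bigr).
\]
Lemma~\ref{lem:dich} for $\wt\cE$ and (\ref{eq:dist}) give $|v_2+n_+|\le\frac14(1+|v_1n_-|)+o(1)$. Hence $|n_+|\le1+|n_-|/16$ for large $\xi$. But $n_-=-2\xi\delta$ and $n_+=2\xi\delta+o(\xi)$. It follows that $\delta=0$ and that $S_0$ is bounded.

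Let $\Phi$ be the fundamental matrix of (\ref{eq:Z}) with $\Phi(0)=I$, and consider
\[
P(x,\xi)=\wt\Phi(x,\xi)\Phi(x,\xi)^{-1}.
\]
This is entire in $\xi$. As $\delta=0$, for large real $\xi$ we have $P=\wt S^{-1}\,\wt\Psi S_0\Psi^{-1}S$. Let $E$ be the orthogonal projection onto $\cE$, and let $x\le\frac13\min(h,c_0)$. By (\ref{eq:dist}) and Lemma~\ref{lem:dich}, $\|\wt\Psi S_0E\|\le Ce^{-\xi x}$. With the standard symplectic matrix $\mathcal J$, we have $\Psi^{-1}=-\mathcal J\Psi^{\rm T}\mathcal J$ and $(I-E)\mathcal J=\mathcal JE$. Hence $\|(I-E)\Psi^{-1}\|=\|\Psi E\|\le2e^{-\xi x}$. Both terms of
\[
\wt\Psi S_0\Psi^{-1}=(\wt\Psi S_0E)\Psi^{-1}+\wt\Psi S_0\bigl((I-E)\Psi^{-1}\bigr)
\]
are therefore bounded, and (\ref{eq:K}) gives $P(x,\xi)=o(\xi)$.

By (\ref{eq:par}), Lemma~\ref{lem:growth} and (PL), $P$ is independent of $\xi$. At $\xi=0$ the equations for $Z_1$ and $Z_2$ decouple, so $P$ acts by $\wt Z_j=g_jZ_j$ with Lipschitz $g_j$ and $g_j(0)=I$. Since $P$ maps solutions to solutions for every $\xi$, (\ref{eq:g}) holds. \qed

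\subsection{Recovery near the surface}\label{ssec:loc}

Suppose that we are in one of the cases (i)--(iii), and that the hypothesis of Proposition~\ref{prop:g} holds for each frequency in $\Omega$. We show that the media agree on $(0,h)$ for small $h$. Norms are taken over $(0,h)$, and constants are independent of $h$.

Put
\[
X=(a_1-1,\ a_2-1,\ e_1-1,\ e_2-1,\ b,\ \mu-\tilde\mu),\qquad X(0)=0 .
\]
From (\ref{eq:g1}) we get $|b'|\le C|X|$ and $(c_1-c_2)'=r(e_1-e_2)-\tilde r(a_1-a_2)$, so that $\|c_1-c_2\|_\infty\le C\|X\|_2$. The last equation in (\ref{eq:g2}) is
\[
(\mu-\tilde\mu)'=\tfrac12(c_1+c_2)-\mu'(e_1-1)+\tilde\mu'(a_2-1).
\]
Since $\mu',\tilde\mu'\in L^2$, these equations and (\ref{eq:g1}) give
\begin{equation}\label{eq:X}
X'=c_1A+R,\qquad A=(\tilde d_1,\tilde d_2,-d_1,-d_2,0,1),\qquad \|R\|_1\le C\|X\|_2 .
\end{equation}
Using $\|\int_0^xf\|_2\le h^{1/2}\|f\|_1$, we will deduce in each case that
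\begin{equation}\label{eq:contr}
\|X\|_2\le Ch^{1/2}\|X\|_2 .
\end{equation}

\medskip\noindent\textit{Case (ii).} Here $c_1'=r(e_1-a_1)$. Thus $\|c_1\|_1\le C\|X\|_2$, and (\ref{eq:contr}) follows.

\medskip\noindent\textit{Case (iii).} We let $X$ comprise the vectors for both frequencies. By (\ref{eq:g1}), the function $c_1$ at frequency $\omega_k$ equals $\omega_k^2\varrho+\cO(\|X\|_2)$, where $\varrho=\int_0^x(\rho-\tilde\rho)$. The left side of the last component of (\ref{eq:X}) does not depend on frequency. Subtracting its two versions yields $(\omega_2^2-\omega_1^2)\|\varrho\|_1\le C\|X\|_2$. Again $\|c_1\|_1\le C\|X\|_2$, for both frequencies, and (\ref{eq:contr}) follows.

\medskip\noindent\textit{Case (i).} Decreasing the exponents, we may assume that $0\le s\le1$ and $t=2-s$. The function $m=a_1-a_2=2\mu'b$ is Lipschitz, with $m(0)=0$ and $m'=\tilde d_1c_1-\tilde d_2c_2+2rb$. By Assumption~\ref{ass}, $\tilde d_1-\tilde d_2$ is bounded away from zero. Solving for $c_1$ in (\ref{eq:X}), we obtain
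\[
X'=fm'+R_1,\qquad f=\frac{A}{\tilde d_1-\tilde d_2},\qquad \|R_1\|_1\le C\|X\|_2 .
\]
On a fixed interval $(0,h_0)$ we have $\mu'\in H^{1-s}$. Also $f\in H^s$, because it is a Lipschitz function of $\lambda,\mu,\tilde\lambda,\tilde\mu$. We extend both to $\R$. Lemma~\ref{lem:pair} then gives $\|\int_0^xfm'\|_2\le Ch^{1/2}\|b'\|_2$, which proves (\ref{eq:contr}).

\medskip
Thus $X=0$ on $(0,h)$ for small $h$, and in particular $\mu=\tilde\mu$. In (\ref{eq:g1}), the equation for $b_2$ gives $d_2=\tilde d_2$, so that $\lambda=\tilde\lambda$. The equation for $a_1$ gives $c_1=0$, and that for $c_1$ gives $r=\tilde r$. Hence $\rho=\tilde\rho$ in cases (i) and (iii) as well.

\subsection{Continuation in depth}\label{ssec:strip}

Assume (\ref{eq:BM}), and let $y_0\ge0$ be maximal such that the media agree on $(0,y_0)$. Suppose that $y_0<\bar x$. The matrix $\bchi(y_0,\xi)^{-1}$ is the surface traction of the solution with data $(\bM(y_0,\xi),I)$ at $y_0$. By Lemma~\ref{lem:growth}, it is $\cO(\exp(y_0\xi+C\xi^{1/2}))$. By (\ref{eq:strip}), $\bM(y_0,\xi)-\wt\bM(y_0,\xi)$ is then exponentially small. Subsection~\ref{ssec:loc}, applied with the origin at $y_0$, shows that the media agree beyond $y_0$. This is a contradiction.

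Conversely, let the media agree on $(0,\bar x)$, and let $0<y<y_1<\bar x$. In $(0,y_1)$ we choose finitely many disjoint short intervals, away from the interfaces and of total length greater than $y$, on each of which the decay estimate of Lemma~\ref{lem:dich} holds. On the gaps we use Lemma~\ref{lem:W}. Only a power of $\xi$ is lost, so $\bchi(y_1,\xi)$ and $\wt{\bchi}(y_1,\xi)$ are $\cO(e^{-y\xi})$. Now (\ref{eq:strip}) gives (\ref{eq:BM}). \qed

\section{Media with equal data and proof of Theorem~\ref{thm:N}}\label{sec:N}

We construct a solution of (\ref{eq:g}) on an interval, with $g_j\to I$ at both ends. We prescribe the first medium and solve for the second.

\subsection{An equation for the second medium}\label{ssec:ode}

Let $(\lambda,\mu,\rho)$ be smooth on an interval. Given $U=(b,\Delta,\alpha,n)$ and an auxiliary variable $\gamma$, all small, define
\begin{gather*}
a_1=1+\alpha,\qquad a_2=a_1-2\mu'b,\qquad b_1=-b_2=b,\qquad \gamma_1=\gamma,\qquad \gamma_2=\gamma-\Delta,\\
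c_j=a_j\gamma_j,\qquad e_j=\frac1{a_j}+b_j\gamma_j,\qquad
\tilde d_1=\frac1{\mu+n},\qquad \beta=\tilde d_1e_1-d_1a_1,\qquad \tilde d_2=\frac{d_2a_2-\beta}{e_2}.
\end{gather*}
Then $\det g_j=1$. We determine $\gamma$ from
\begin{equation}\label{eq:gam}
\tilde d_1c_1-\tilde d_2c_2+2rb=2\mu''b+2\mu'\beta,
\end{equation}
and consider the system
\begin{equation}\label{eq:U}
\begin{aligned}
b'&=\beta, & \Delta'&=r(a_1^{-2}-a_2^{-2})-\tilde d_1\gamma_1^2+\tilde d_2\gamma_2^2,\\
\alpha'&=\tilde d_1c_1+rb,\qquad & n'&=\frac{2\mu'e_1-c_1-c_2}{2a_2}-\mu' .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ode}
A smooth solution of (\ref{eq:gam})--(\ref{eq:U}) gives a solution of (\ref{eq:g}), with
\begin{equation}\label{eq:second}
\tilde\mu=\mu+n,\qquad \tilde\lambda=\tilde d_2^{\,-1}-2\tilde\mu,\qquad
\omega^2\tilde\rho=\tilde r=ra_1^{-2}-\tilde d_1\gamma^2-\gamma' .
\end{equation}
\end{lemma}

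\begin{proof}
The equations for $a_1,b_1,b_2$ in (\ref{eq:g1}) hold by definition, and that for $a_2$ follows from (\ref{eq:gam}). The equation for $c_j$ is then equivalent to $\gamma_j'=ra_j^{-2}-\tilde d_j\gamma_j^2-\tilde r$. This holds by (\ref{eq:second}) and the equation for $\Delta$. The equation for $e_j$ follows by differentiating $\det g_j=1$.

The matrices $g_1J$ and $\wt Jg_2$ both have first row $(-a_2,b)$. Their $(2,1)$ entries agree by the equation for $n$, and both have determinant $-1$. As $a_2\ne0$, they are equal.
\end{proof}

We need uniform control of (\ref{eq:gam}) when $\mu'$ and $\mu''$ are large. Since $\beta-\tilde d_1b\gamma$ is a smooth function of $(\alpha,n,\mu)$ that vanishes at $\alpha=n=0$, these derivatives enter (\ref{eq:gam}) only through the products $\mu'U$ and $\mu''b$. At $U=0$ the equation is $(d_1-d_2)\gamma=0$. By the implicit function theorem, $\gamma$ is a fixed smooth function of $(U,\mu'U,\mu''b)$ near zero and of $(\lambda,\mu,r)$ in a compact set. Thus (\ref{eq:U}) is a smooth system
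\[
U'=\mathcal F(x,U),\qquad \mathcal F(x,0)=0 .
\]
Call a function \emph{moderate} if it is bounded by a power of $1/x$ as $x\downarrow0$. If all derivatives of the first medium are moderate, then $\mathcal F$ and $\gamma$ are defined for $|U|\le x^N$, for some $N$ and all small $x$, and all their derivatives are moderate there.

The linearization of (\ref{eq:gam})--(\ref{eq:U}) at $U=0$ is
\begin{equation}\label{eq:lin0}
\begin{gathered}
(d_1-d_2)\gamma+d_2\Delta+2rb=2(\mu'b)',\qquad \mu^2b'=-n-2\mu\alpha,\\
\Delta'=-4r\mu'b,\qquad \alpha'=d_1\gamma+rb,\qquad n'=2\mu'(\mu'b-\alpha)-\gamma+\tfrac12\Delta .
\end{gathered}
\end{equation}
We introduce
\[
G=\frac{2\mu^2}{\lambda+\mu},\qquad \eta=\mu^2b,\qquad q=(2\mu+G)\mu'b-n-2\mu\alpha .
\]
Since $2\mu+G=2/(d_1-d_2)$, the terms containing $(\mu'b)'$ cancel in $q'$, and we get
\begin{equation}\label{eq:lin}
\eta'=q-\frac{G\mu'}{\mu^2}\eta,\qquad
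q'=\frac{G'\mu'+Gr}{\mu^2}\eta+\frac{\mu-\lambda}{2(\lambda+\mu)}\Delta,\qquad
\Delta'=-\frac{4r\mu'}{\mu^2}\eta .
\end{equation}
The remaining derivative, $\alpha'$, is a linear combination of $\eta,q,\Delta$. The product $G'\mu'$ acts as a potential in (\ref{eq:lin}). We will make it behave like $x^{-4}$ on average.

\subsection{A solution vanishing to infinite order}

Fix a real $u\in C_c^\infty(0,1)$ with $\int(u')^2=1$. In the three cases of the theorem we choose
\[
\begin{array}{lllll}
(1)&\theta=\dfrac{1-t}{1+t},&L=1+\theta,&\varepsilon_j=j^{-Lt},&\delta_j=0;\\[3mm]
(2)&\theta=\dfrac13,&L>\dfrac2{2-p},&\varepsilon_j=j^{-L/2},&\delta_j=0;\\[3mm]
(3)&\theta=\dfrac{2-s-t}{2+s+t},\quad&L=1+\theta,\quad&\varepsilon_j=j^{-Lt},\quad&\delta_j=j^{-Ls}.
\end{array}
\]
Put $I_j=[(j+1)^{-\theta},j^{-\theta}]$ and $\ell_j=\frac12\theta j^{-L}$. As $|I_j|\sim\theta j^{-1-\theta}$, the function $u_j(x)=u\bigl((x-(j+1)^{-\theta})/\ell_j\bigr)$ is supported inside $I_j$ for large $j$. On $(0,x_0]$, where $x_0=j_0^{-\theta}$ and $j_0$ will be large, we set
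\[
\mu=1+\sum_{j\ge j_0}\varepsilon_ju_j,\qquad \lambda=1-\sum_{j\ge j_0}\delta_ju_j,\qquad \rho=1 .
\]
All derivatives are moderate. Extended by $1$ to $x\le0$, these functions have the required regularity. Indeed, the supports are disjoint, $\varepsilon_j=\cO(\ell_j^t)$ in cases (1) and (3), and $\delta_j=\cO(\ell_j^s)$ in case (3). In case (2), $\sum\varepsilon_j^p\ell_j^{1-p}<\infty$. In each case there is $\kappa>0$ with
\begin{equation}\label{eq:kappa}
\frac{\varepsilon_j(3\varepsilon_j+\delta_j)}{2\ell_j|I_j|}=(\kappa^2+o(1))\,j^{4\theta}.
\end{equation}

\begin{lemma}\label{lem:flat}
Fix $j_0$ sufficiently large. For all small $\tau>0$, system (\ref{eq:U}) has a solution on $(0,x_0]$ with $b(x_0)\ge\tau x_0^2/(4\kappa)$ and
\[
|\partial_x^kU|+|\partial_x^k\gamma|\le C_k\tau\, x^{-N_k}e^{-\kappa/(2x)},\qquad k=0,1,\dots,
\]
where $C_k,N_k$ are independent of $\tau$.
\end{lemma}

\begin{proof}
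We first diagonalize the leading part of (\ref{eq:lin}). On each $I_j$, integrating from its left endpoint, define
\[
\Gamma=-\int\frac{G\mu'}{\mu^2},\qquad \Gamma_1=-4\omega^2\int\frac{e^\Gamma\mu'}{\mu^2}.
\]
On $I_j$, both $\lambda$ and $\mu$ are functions of $u_j$. Hence so are $\Gamma$ and $\Gamma_1$. They vanish where $u_j=0$, and are $\cO(\varepsilon_j)$. With $\hat\eta=e^{-\Gamma}\eta$ and $\hat\Delta=\Delta-\Gamma_1\hat\eta$, system (\ref{eq:lin}) becomes
\[
\hat\eta'=e^{-\Gamma}q,\qquad q'=W\hat\eta+\cO(|\hat\eta|+|\hat\Delta|),\qquad
\hat\Delta'=-\Gamma_1e^{-\Gamma}q,\qquad W=\frac{e^\Gamma G'\mu'}{\mu^2}.
\]
At $\lambda=\mu=1$ we have $\partial_\mu G=\frac32$ and $\partial_\lambda G=-\frac12$. Therefore
\[
W=(\tfrac12+o(1))\,\varepsilon_j(3\varepsilon_j+\delta_j)(u_j')^2\quad\text{on }I_j .
\]
By (\ref{eq:kappa}), the mean $\overline W$ of $W$ over $I_j$ is $(\kappa^2+o(1))x^{-4}$. Let $R$ be the primitive of $W-\overline W$ that vanishes at the endpoints of all $I_j$. Since $\theta<1$, we have $R=\cO(|I_j|x^{-4})=o(x^{-2})$. Set
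\[
\zeta_\pm=\kappa x^{-2}\hat\eta\pm(q-R\hat\eta),\qquad
\zeta=(\zeta_+,\zeta_\perp),\qquad \zeta_\perp=(\zeta_-,\ \hat\Delta,\ x^{N'}\alpha).
\]
Here $N'$ is so large that $x^{N'}\alpha'=\cO(|\zeta|)$ in the linearized system. We have $\hat\eta=\cO(x^2|\zeta|)$ and $q=\cO(|\zeta|)$, so the linearized system takes the form
\[
\zeta'=\kappa x^{-2}(\zeta_+,-\zeta_-,0,0)+o(x^{-2})|\zeta| .
\]
The linear map $U\mapsto\zeta$ is locally Lipschitz in $x$, and it and its inverse are moderate. The nonlinear remainder is thus bounded by a moderate multiple of $|\zeta|^2$. For $j_0$ and $N$ large, the full system (\ref{eq:U}) consequently satisfies
\[
\bigl|\zeta'-\kappa x^{-2}(\zeta_+,-\zeta_-,0,0)\bigr|\le\tfrac1{10}\kappa x^{-2}|\zeta|
\qquad\text{for }0<x\le x_0,\quad|\zeta|\le x^N .
\]
Wherever, in addition, $|\zeta_\perp|\le\zeta_+$, we get
\[
\zeta_+'\ge\tfrac45\kappa x^{-2}\zeta_+,\qquad |\zeta_\perp|'\le\tfrac15\kappa x^{-2}\zeta_+ .
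\]
So the cone $|\zeta_\perp|\le\frac12\zeta_+$ is forward invariant while $|\zeta|\le x^N$. Along nonzero solutions in it, $\zeta_+/\phi$ is strictly increasing, where $\phi(x)=e^{\kappa/(2x_0)-\kappa/(2x)}$.

Take $\tau$ so small that $2\tau\phi(x)<x^N$ on $(0,x_0]$. For $0<y<x_0$, consider the initial values $\zeta(y)=(\tau',0,0,0)$. The set of $\tau'>0$ for which the solution exists on $[y,x_0]$ and has $\zeta_+<\tau\phi$ there is nonempty, open and bounded. At its supremum the solution still exists on $[y,x_0]$ and has $\zeta_+\le\tau\phi$, with equality somewhere. By strict monotonicity, equality occurs at $x_0$.

Letting $y\downarrow0$ and using the Arzel\`a--Ascoli theorem, we obtain a solution on $(0,x_0]$ with
\[
|\zeta_\perp|\le\tfrac12\zeta_+,\qquad \zeta_+\le\tau\phi,\qquad \zeta_+(x_0)=\tau .
\]
At $x_0$ we have $b=\hat\eta=x_0^2(\zeta_++\zeta_-)/(2\kappa)\ge\tau x_0^2/(4\kappa)$. The estimate for $k=0$ also follows. The others follow by differentiating the equation, since $\mathcal F$ and $\gamma$ vanish at $U=0$ and have moderate derivatives.
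\end{proof}

\subsection{Return to the identity}

We fix $j_0$ such that Lemma~\ref{lem:flat} holds, $4x_0<H$, and $\lambda,\mu\ge\frac12$. We now continue the first medium to $[x_0,2x_0]$ so that $b=\Delta=0$ at $2x_0$.

Along a sequence $\tau\downarrow0$, the vectors $\tau^{-1}U(x_0)$ converge. Let $(\eta_0,q_0,\Delta_0)$ be the corresponding limit of $\tau^{-1}(\eta,q,\Delta)(x_0)$. Then $\eta_0>0$. Choose $0\le v\in C_c^\infty(0,1)$ with $v=1$ on the support of $u$. For $z=(z_1,z_2)$, small $\ell>0$ and $\varsigma=(x-x_0)/\ell$, put
\[
\mu=1+\ell^{1/2}u(\varsigma),\qquad \lambda=1+z_1\ell^{1/2}u(\varsigma),\qquad
\rho=1+\ell^{-1/2}\bigl(C_0v(\varsigma)+z_2u'(\varsigma)\bigr).
\]
For fixed $C_0$ and bounded $z$, the coefficients of (\ref{eq:lin}), written in the variable $\varsigma\in[0,1]$, converge uniformly as $\ell\to0$ to those of
\[
\frac{\mathrm d\eta}{\mathrm d\varsigma}=0,\qquad
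\frac{\mathrm dq}{\mathrm d\varsigma}=\frac{3-z_1}2(u')^2\eta,\qquad
\frac{\mathrm d\Delta}{\mathrm d\varsigma}=-4\omega^2(C_0v+z_2u')u'\eta .
\]
On $[x_0+\ell,2x_0]$ the medium is $(1,1,1)$, and (\ref{eq:lin}) reads $\eta'=q$, $q'=\omega^2\eta$, $\Delta'=0$. Hence, for the linear solution starting from $(\eta_0,q_0,\Delta_0)$, the value $(\eta,\Delta)(2x_0)$ converges to
\[
\mathcal A(z)=\Bigl(\eta_0\cosh\omega x_0+\frac{\sinh\omega x_0}{\omega}\Bigl(q_0+\frac{3-z_1}2\eta_0\Bigr),\ \
\Delta_0-4\omega^2z_2\eta_0\Bigr).
\]
This affine map is invertible and independent of $C_0$.

Let $\mathbb D$ be the closed unit disc centered at the zero of $\mathcal A$. We first choose $C_0$ so that $\rho\ge1$ for $z\in\mathbb D$. We then take $\ell$ small, and finally $\tau$ small in the chosen sequence. By smooth dependence on initial values and parameters, the nonlinear solution of Lemma~\ref{lem:flat} continues to $2x_0$ for all $z\in\mathbb D$. Moreover, the continuous map $z\mapsto\tau^{-1}(b,\Delta)(2x_0)$ is as close to $\mathcal A$ on $\mathbb D$ as we wish. By Brouwer's theorem it has a zero, and we fix this value of $z$.

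We extend the first medium evenly about $2x_0$, near which it is constant. Equations (\ref{eq:gam})--(\ref{eq:U}) are invariant under
\[
x\mapsto4x_0-x,\qquad (b,\Delta,\alpha,n,\gamma)\mapsto(-b,-\Delta,\alpha,n,-\gamma).
\]
As $b=\Delta=0$ at $2x_0$, reflection continues $U$ to a smooth solution on $(0,4x_0)$. It vanishes to infinite order at both ends.

We define the second medium by (\ref{eq:second}), and let both media equal $(1,1,1)$ outside $(0,4x_0)$. The three differences are $C^\infty$ on $\R$ and are uniformly $\cO(\tau)$. So, for small $\tau$, the second medium is positive and has the same regularity as the first. By Lemma~\ref{lem:ode}, $\wt Z_j=g_jZ_j$ maps solutions to solutions on $(0,4x_0)$, for every $\xi$. The vectors $Y$ and $\wt Y$ extend continuously to the endpoints because the coefficients of (\ref{eq:R}) are bounded. At both endpoints $g_j\to I$ and $\tilde\mu-\mu\to0$, so that $\wt Y=Y$ there. The transfer matrices across the layer are therefore equal.

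It remains to see that all three parameters differ. On $[x_0+\ell,2x_0]$ we have $\Delta'=\cO(\tau^2)$, and so $\Delta=\cO(\tau^2)$. Up to errors $\cO(\tau^2)$, (\ref{eq:lin0}) gives $\gamma=-3\omega^2b$, $\alpha'=-2\omega^2b$, $n'=3\omega^2b$ and $b''=\omega^2b$. To the same accuracy, (\ref{eq:second}) gives $\tilde\lambda-\lambda=9b'-6\alpha-2n$ and $\tilde\rho-\rho=3b'-2\alpha$. The errors are smooth functions of $U$ vanishing to second order, so they may be differentiated. Hence
\[
(\tilde\lambda-\lambda,\ \tilde\mu-\mu,\ \tilde\rho-\rho)'=(15,3,7)\,\omega^2b+\cO(\tau^2).
\]
Since $b(x_0+\ell)\ge\frac12\tau\eta_0$ for small $\ell$ and $\tau$, none of the differences vanishes identically. Translating the layer into $(0,H)$ completes the proof. \qed

\appendix

\section{Weyl solutions}\label{app:W}

We prove Lemma~\ref{lem:W}. On $H^1((y,\infty);\R^2)$, system (\ref{eq:R}) is the Euler--Lagrange system of
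\[
\mathfrak a(w)=\int_y^\infty\Bigl(\mu(w_1'-\xi w_2)^2+(\lambda+\mu)(w_2'+\xi w_1)^2+\mu(w_2'-\xi w_1)^2-r|w|^2\Bigr)\dd x .
\]
Put $\nu_1^2=\|w_2'\|_2^2+\xi^2\|w_1\|_2^2$ and $\nu_2^2=\|w_1'\|_2^2+\xi^2\|w_2\|_2^2$. Integration by parts and the bound $w_j(y)^2\le2\|w_j\|_2\|w_j'\|_2$ give Korn's inequality in the form
\[
\nu_2^2=\|w_1'-\xi w_2\|_2^2-2\xi w_1(y)w_2(y)-2\xi\int_y^\infty w_1w_2'\dd x
\le\|w_1'-\xi w_2\|_2^2+2\nu_1\nu_2+\nu_1^2 .
\]
Hence $\mathfrak a(w)$ is comparable to $\|w'\|_2^2+\xi^2\|w\|_2^2$ for large $\xi$, uniformly in $y$.

By the Lax--Milgram theorem, each $f\in\R^2$ is the value $w(y)$ of exactly one Weyl solution, and this solution minimizes $\mathfrak a$ subject to $w(y)=f$. Its traction is $\chi(y)=-\Lambda f$, where $\Lambda$ is symmetric and $f\cdot\Lambda f=\mathfrak a(w)$. Comparison with $fe^{-\xi(x-y)}$ gives $\mathfrak a(w)\le C\xi|f|^2$. Also, $\xi|w(x)|^2\le C\mathfrak a(w)$ for $x\ge y$. Thus $C^{-1}\xi I\le\Lambda\le C\xi I$ and $|w(x)|\le C|w(y)|$. The lemma follows, with $\bM(y,\xi)=-\Lambda^{-1}$. \qed

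\section{A product estimate}

\begin{lemma}\label{lem:pair}
Let $0\le s\le1$, $f\in H^s(\R)$, $v\in H^{1-s}(\R)$ and $0<h\le1$. Suppose that $b$ and $m$ are Lipschitz on $[0,h]$, that $b(0)=m(0)=0$, and that $m=vb$ almost everywhere. Then
\[
\Bigl\|\int_0^xfm'\Bigr\|_{L^2(0,h)}\le Ch^{1/2}\|f\|_{H^s}\|v\|_{H^{1-s}}\|b'\|_{L^2(0,h)} .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in H^1(\R)$ be supported in an interval of length $2h$. Multiplication by $\varphi$ has norm at most $Ch^{1/2}\|\varphi'\|_2$ on $L^2$ and at most $C\|\varphi'\|_2$ on $H^1$. By interpolation, its norm on $H^\vartheta$ is at most $Ch^{(1-\vartheta)/2}\|\varphi'\|_2$ for $0\le\vartheta\le1$.

Extend $b$ evenly about $h$, and by zero outside $[0,2h]$. On $(-\infty,h)$, the distribution $(vb)'\in H^{-s}(\R)$ is the bounded function $\mathbf 1_{(0,h)}m'$. Given $\psi\in C_c^\infty(0,h)$, put $\varphi(x)=\int_{|x|}^\infty\psi$. This function has compact support in $(-h,h)$. Mollifying $\varphi f$ shows that
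\[
\int_0^h\psi(x)\int_0^xfm'\dd y\dd x=\int_0^h\varphi fm'\dd x=\langle(vb)',\varphi f\rangle .
\]
The modulus of the last expression is at most
\[
\|vb\|_{H^{1-s}}\|\varphi f\|_{H^s}\le C\,h^{s/2}\|b'\|_2\|v\|_{H^{1-s}}\cdot h^{(1-s)/2}\|\psi\|_2\|f\|_{H^s}.
\]
We conclude by duality.
\end{proof}

\end{document}
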